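\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\proof}{\noindent\underline{\sl Proof}: }
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medbreak}

\title{Darboux chains on band matrices: the weights they reach
and the number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and van Moerbeke computed the effect of one LU- or UL-Darboux
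transform of a $2m+1$-band matrix on its $m$-periodic weights. We
determine all the weights that can be reached by a chain of such
transforms, with no moment determinant vanishing on the way, and the
exact number of steps needed in the worst case. A banded intertwiner
$P$ need not be a product of Darboux steps, but $P\,g(L)$ is one for a
suitable polynomial $g$. We find the optimal degree of $g$ for every $m$
and every shape of $P$. In particular, every Darboux transform can be
undone by further ones. The proofs treat Darboux transforms as lattices
in a free module of rank $2m$.
\end{abstract}

\tableofcontents
\vspace{1cm}

\noindent{\bf Periodic weights and band matrices}. Fix $m\geq1$. A
{\em weight} is a linear functional $f\mapsto\la f,\rho\ra$ on $\C[z]$.
Every such functional is integration against a complex Schwartz function
on $\mathbb R$ \cite{D1}. We consider sequences
$\rho=(\rho_j)_{j\geq0}$ with $\rho_{j+m}=z^m\rho_j$, called
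{\em $m$-periodic}, and always require
$$
D_n(\rho):=\det\bigl(\la z^i,\rho_j\ra\bigr)_{0\leq i,j<n}\neq0
\quad\mbox{for all }n.
$$
Let $p_n$ be the monic polynomial of degree $n$ annihilated by
$\rho_0,\ldots,\rho_{n-1}$. Then $z^mp=Lp$, where $L$ belongs to the set
$$
\LL=\{(L_{ij})_{i,j\geq0}\ :\ L_{ij}=0\mbox{ for }|i-j|>m,\quad
L_{i,i+m}=1,\quad L_{i+m,i}\neq0\}.
$$

\bigskip
\noindent{\bf Darboux chains}. Let $\Lambda=(\delta_{i+1,j})$ be the
shift matrix. For a sequence $\Phi$ without zero entries, let $\beta$ be
the diagonal matrix with entries $-\Phi_{n+1}/\Phi_n$. Adler and van
Moerbeke \cite{AvM} study two maps $L\mapsto\tilde L$, both defined by
$\tilde LP=PL$:
\begin{equation}\label{steps}
\begin{array}{lll}
\mbox{LU}:&P=\beta+\Lambda,&(L-\lambda^m)\Phi=0,\\[2pt]
\mbox{UL}:&P=\Lambda^{\top}\beta+I,&
\bigl((L-\lambda^m)\Phi\bigr)_n=0\mbox{ for }n\geq m.
\end{array}
\end{equation}
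Their Theorems 0.1 and 0.2 give the new weights for a UL-transform, and
for the LU-transforms attached to $m$ special null vectors $\Phi$.

A {\em Darboux chain} is a finite sequence of steps (\ref{steps}) between
matrices of $\LL$. We ask which weights can be reached by a chain, and in
how many steps.

Call $A:\C[z]\to\C[z]$ an {\em operator of degree $a$} if it is linear,
commutes with multiplication by $z^m$ and raises every degree by exactly
$a$. It is given by $m$ arbitrary polynomials $A1,\ldots,Az^{m-1}$ of
degrees $a,\ldots,a+m-1$, and it is {\em monic} if they are. Put
$\la f,A^*\rho_j\ra=\la Af,\rho_j\ra$. For $a,b\geq0$, we say that
$\tilde\rho$ is a {\em transform of type $(a,b)$} of $\rho$ if
\begin{equation}\label{weights}
\sum_{k=0}^{j+b}B_{jk}\,\tilde\rho_k=A^*\rho_j,\qquad 0\leq j<m,
\end{equation}
with $A$ monic of degree $a$ and with constants $B_{jk}$ such that
$B_{j,j+b}\neq0$. The formulae of \cite{AvM} are instances of types
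$(1,0)$ and $(0,1)$. Set $[n]_w:=n-\lceil n/w\rceil$ and
\begin{equation}\label{s}
s(a,b):=\left\lceil\frac1m\max\bigl(2[a]_m,\ 2[b]_m,\ [a+b]_{2m}\bigr)
\right\rceil .
\end{equation}

\begin{theorem}[The weights reached by Darboux chains]\label{T1}
Let $\rho,\tilde\rho$ be $m$-periodic sequences with band matrices
$L,\tilde L$. A Darboux chain leads from $L$ to $\tilde L$ if and only
if $\tilde\rho$ is a transform of $\rho$ of some type $(a,b)$. In that
case there is a chain consisting of
$$
a+m\,s(a,b)\ \mbox{ LU-transforms}\quad\mbox{and}\quad
b+m\,s(a,b)\ \mbox{ UL-transforms}.
$$
Every matrix of the chain comes from $m$-periodic weights with all
$D_n\neq0$.
\end{theorem}

\begin{theorem}[The count is exact]\label{T2}
For all $m\geq1$ and $a,b\geq0$, there are an $m$-periodic sequence
$\rho$ and a transform $\tilde\rho$ of type $(a,b)$ such that every
Darboux chain from $L$ to $\tilde L$ has at least
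$$a+b+2m\,s(a,b)$$
steps.
\end{theorem}

\begin{corollary}\label{C3}
If a Darboux chain leads from $L$ to $\tilde L$, then another one leads
from $\tilde L$ to $L$. A single step can be undone in at most $6m-1$
steps.
\end{corollary}

One might expect $d=a+b$ steps to suffice. The obstacle is that an
intermediate determinant may vanish for every order in which these $d$
steps are taken. For $m=1$ the exact count is $d+2\lfloor d/2\rfloor$.
For $m\geq2$ it is $(3-1/m)d+O(m)$ when $a=b$, and $(5-4/m)d+O(m)$ when
$b=0$. We work over $\C$ and make no claim about positivity of the
intermediate weights.

\bigskip
\noindent{\bf Earlier work}. For $m=1$, Zhedanov \cite{Z} decomposed
linear spectral transformations of Stieltjes functions into Christoffel
and Geronimus steps. A decomposition at that level need not pass through
tridiagonal matrices; see Section 6. Matrix versions of (\ref{weights})
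have a well developed theory of connection matrices and determinant
formulae \cite{AAGMM}. The recent formulae of Ma\~nas \cite{M} pass
directly from the initial to the final polynomials, and so avoid
assumptions on intermediate transformations. Bidiagonal factorizations of
a band matrix itself are studied in \cite{BM,BFM1,BFM2}, for suitable
shifts or under positivity or non-vanishing conditions.

The idea of multiplying an intertwiner by a polynomial in the operator,
in order to make it factor into non-singular steps, is taken from the
work of Andrianov and Sokolov on Schr\"odinger operators \cite{AS,S}.
Viewing a difference operator as a module is also classical \cite{vMM},
and the facts in Section 1 are standard. To my knowledge, the
unconditional factorization for band matrices and the optimal count
(\ref{s}) are new; the count appears to be new even for $m=1$.

\bigskip
\noindent{\bf Lattices and auxiliary steps}. In Section 2, Darboux chains
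become flags of ``regular'' submodules of a $\C[x]$-module of rank $2m$.
To get around the irregular members of a flag, we take $ms$ steps at $s$
auxiliary spectral values, then the $d$ steps we want, and then $ms$
further steps, which cancel the first ones. Sections 3 and 4 show that
$s=s(a,b)$ suffices. Section 5 constructs matrices for which no smaller
$s$ will do.

\bigskip
\noindent{\bf Examples}. Section 6 treats tridiagonal matrices. Section 7
gives the weights of the LU-transform for an arbitrary combination of
null vectors, the case left aside in the remark after Theorem 5.1 of
\cite{AvM}, and a pentadiagonal intertwiner that does not factor.

\section{Borel decomposition, weights and intertwiners}

Define a bilinear form on $\C[z]$ by $(f,z^j)_\rho=\la f,\rho_j\ra$.
Periodicity means $(z^mf,h)_\rho=(f,z^mh)_\rho$. The Borel decomposition
of the moment matrix gives polynomials $q_j$ of degree $j$ with
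$(p_i,q_j)_\rho=\delta_{ij}$. The matrix $L_{ij}=(z^mp_i,q_j)_\rho$
satisfies $z^mp=Lp$ and $z^mq=L^\top q$. Comparing degrees gives
$L\in\LL$. The converse is a Favard theorem; cf.\ \cite{D2,SVI}.

\begin{lemma}\label{favard}
Every $L\in\LL$ comes from an $m$-periodic sequence of weights.
\end{lemma}

\proof Put $p_i=z^i$ for $i<m$ and define the other $p_n$ by $z^mp=Lp$.
For $j<m$ let $\la p_n,\rho_j\ra=\delta_{nj}$, and extend periodically.
Then $\la p_n,\rho_{j+mt}\ra=(L^t)_{nj}$. This is zero for $n>j+mt$ and
non-zero for $n=j+mt$.\qed

\begin{definition}
An {\em intertwiner of type $(a,b)$} from $L\in\LL$ to $\tilde L\in\LL$
is a matrix $P$ such that $PL=\tilde LP$, $P_{ij}=0$ unless
$-b\leq j-i\leq a$, and $P_{i,i+a}=1$, $P_{i+b,i}\neq0$ for all $i$.
\end{definition}

Types add under products. For $g$ monic of degree $s$, the matrix $g(L)$
is an intertwiner of type $(ms,ms)$ from $L$ to $L$.

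\begin{proposition}\label{dict}
{\rm(i)} The sequence $\tilde\rho$ is a transform of $\rho$ of type
$(a,b)$ if and only if there is an intertwiner of type $(a,b)$ from $L$
to $\tilde L$.

{\rm(ii)} The intertwiners of types $(1,0)$ and $(0,1)$ are exactly the
LU- and UL-steps between matrices of $\LL$.
\end{proposition}

\proof (i) Let $B$ be the operator of degree $b$ with
$Bz^j=\sum_kB_{jk}z^k$ for $j<m$. Then (\ref{weights}) says that
$(Af,h)_\rho=(f,Bh)_{\tilde\rho}$ for all $f,h$. The matrix
$P_{ij}=(A\tilde p_i,q_j)_\rho=(\tilde p_i,Bq_j)_{\tilde\rho}$ satisfies
$$A\tilde p=Pp,\qquad Bq=P^\top\tilde q.$$
Comparing degrees gives the shape of $P$, and $Az^m=z^mA$ gives
$PL=\tilde LP$. Conversely, given $P$, these two formulae define
operators $A$ and $B$ with the required properties.

(ii) The steps have these types. Conversely, if $P=\beta+\Lambda$, its
kernel is spanned by a sequence $\Phi$ with
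$\Phi_{n+1}=-\beta_n\Phi_n$. The kernel is $L$-invariant, so $\Phi$ is an
eigenvector. If $P=\Lambda^\top\beta+I$, the same $\Phi$ satisfies
$P\Phi=(\Phi_0,0,\ldots)^\top$. Thus $PL\Phi=\tilde LP\Phi$ vanishes
beyond position $m$. Hence $(L\Phi)_{n+1}=-\beta_n(L\Phi)_n$ for
$n\geq m$, and $L\Phi$ is proportional to $\Phi$ from position $m$
on.\qed

\section{From band matrices to lattices}

Given $L\in\LL$, let $M$ be the vector space with basis $e_n$, $n\in\Z$.
Make it a $\C[x]$-module by
$$
xe_n=\left\{\begin{array}{ll}
\sum_{j\geq0}L_{nj}e_j,&n\geq m,\\[2pt]
\sum_{j\geq0}L_{nj}e_j+e_{n-m},&0\leq n<m,\\[2pt]
e_{n-m},&n<0.\end{array}\right.
$$
The $e_n$ with $n<0$ span a submodule $F$, generated by
$e_{-m},\ldots,e_{-1}$. The map $e_n\mapsto p_n$ identifies $M/F$ with
$\C[z]$, with $x$ acting as $z^m$.

Let $\bt u$ be the least index occurring in $u\in M$, with
$\bt0=+\infty$. Let $\tp u$ be the largest index if $u\notin F$, and put
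$\tp u=-\infty$ for $u\in F$. For a polynomial $f\neq0$,
\begin{equation}\label{deg}
\tp(fu)=\tp u+m\deg f,\qquad \bt(fu)=\bt u-m\deg f.
\end{equation}
Write $E[i,j)$ for the span of the $e_n$ with $i\leq n<j$, and
$$
M[i,j):=\{u:\ \bt u\geq i,\ \tp u<j\}=E[i,\max(j,0)).
$$
Finally, $I(n,\ell)$ denotes the interval of integers
$[\,n-\lfloor\ell/2\rfloor,\ n+\lceil\ell/2\rceil)$.

\begin{lemma}\label{basis}
For each $n\geq0$, the $e_i$ with $i\in I(n,2m)$ form a $\C[x]$-basis of
$M$. If $\ell=2mt+r$ with $0\leq r\leq2m$, the span of the $e_i$,
$i\in I(n,\ell)$, has the basis
$$x^ve_i\quad(0\leq v<t,\ i\in I(n,2m)),\qquad x^te_i\quad(i\in I(n,r)).$$
\end{lemma}

\proof Let $W_t=E[n-mt,n+mt)$. Solve the formula for $xe_i$ for its
highest term when $i\geq n$, and for its lowest term when $i<n$. This
gives $W_{t+1}=W_t+xW_t$ for $t\geq1$. Since $\dim W_t=2mt$, the first
claim follows. The $\ell$ listed vectors are therefore independent, and
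they are supported in $I(n,\ell)$.\qed

\begin{definition}
A {\em lattice} is a submodule $N\subset M$ of finite codimension. Its
{\em type} is $(k_1,k_2)$, where $k_1=\dim M/(N+F)$ and
$k_2=\dim F/(N\cap F)$. It is {\em regular} if
$$N\cap E[n-k_2,n+k_1)=0\quad\mbox{for all }n\geq0.$$
\end{definition}

The codimension of $N$ is $k_1+k_2$, so for regular $N$ each of these
spaces is a complement of $N$. Taking $n=0$ and counting dimensions, we
get
\begin{equation}\label{compl}
M=(N+F)\oplus E[0,k_1),\qquad F=(N\cap F)\oplus E[-k_2,0).
\end{equation}
It follows that
\begin{equation}\label{long}
\begin{array}{ll}
\tp u\geq k_1\ \mbox{ and }\ \tp u-\bt u\geq k_1+k_2
 &\mbox{ for }u\in N\setminus F,\\[2pt]
\bt u<-k_2&\mbox{ for }0\neq u\in N\cap F.
\end{array}
\end{equation}
The second inequality is regularity at $n=\tp u-k_1+1$.

\begin{proposition}\label{latt}
There is a type-preserving bijection $P\mapsto N(P)$ from the
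intertwiners starting at $L$ to the regular lattices. For any large
$n_0$, the lattice $N(P)$ is generated by the rows $\sum_jP_{nj}e_j$ with
$n\geq n_0$. For monic $g$ one has $N(P\,g(L))=gN(P)$. Moreover
$N(P')\subset N(P)$ if and only if $P'=QP$ for an intertwiner $Q$.
\end{proposition}

\proof Let $P$ have type $(a,b)$ and lead to $\tilde L$, with modules
$\tilde F\subset\tilde M$. Let $\theta:\tilde M\to M$ be the module map
sending $e_n$ to the $n$th row of $P$ for $b\leq n<b+2m$. By
$PL=\tilde LP$ and induction, $\theta e_n$ is the $n$th row for all
$n\geq b$.

The matrix $P$ also defines a module map $\tilde M/\tilde F\to M/F$,
which agrees with $\theta$ modulo $F$ on a basis. So
$\theta\tilde F\subset F$, and $\theta e_n$ is congruent to the $n$th row
modulo $F$ for all $n\geq0$. Descending induction, using
$\theta(xe_n)=x\theta e_n$, gives $\bt\theta e_n=n-b$ for all $n\in\Z$.
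Therefore
\begin{equation}\label{theta}
\tp\theta u=\tp u+a,\qquad \bt\theta u=\bt u-b.
\end{equation}
Thus $\theta$ is injective, and $N(P):=\theta\tilde M$ is a regular
lattice of type $(a,b)$. The statements on generators and on $P\,g(L)$
follow from Lemma \ref{basis}.

Conversely, let $N$ be regular of type $(a,b)$. For $n\geq0$ there is a
unique $u_n\in N$ in $e_{n+a}+E[n-b,n+a)$. Regularity at $n+1$ gives
$\bt u_n=n-b$. By (\ref{long}), the $u_n$ form a basis of $N$ modulo
$N\cap F$. Write $xu_n=\sum_j\tilde L_{nj}u_j+u'_n$ with
$u'_n\in N\cap F$. Comparing highest indices gives $\tilde L_{n,n+m}=1$,
with zeros to its right. For $n\geq m$, comparing lowest indices gives
$u'_n=0$ and $\tilde L_{n,n-m}\neq0$, with zeros to its left. So
$\tilde L\in\LL$, and the $u_n$ modulo $F$ are the rows of an intertwiner
$P$. Its lattice lies in $N$ and has the same codimension, so it is $N$.
Uniqueness of the $u_n$ gives uniqueness of $P$ and $\tilde L$.

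Finally, by (\ref{theta}), $\theta$ maps the lattices of $\tilde M$ onto
those contained in $N(P)$. It adds $(a,b)$ to the type and preserves
regularity in both directions. Since $\theta N(Q)=N(QP)$, the last
statement follows.\qed

By Propositions \ref{dict} and \ref{latt}, {\em Darboux chains starting
at $L$ are the same as flags $M=N_0\supset N_1\supset\cdots$ of regular
lattices with $\dim M/N_r=r$}. The last lattice is that of the product of
the steps.

\section{Darboux transformations at auxiliary points}

A choice of complex parameters is {\em very general} if it avoids the
zeros of countably many given non-zero polynomials. Such choices exist,
even for countably many parameters: take them algebraically independent
over the field generated by the coefficients.

Let $V_c$ be the $2m$-dimensional space of functionals on $M$ that vanish
on $(x-c)M$. Let $V_c^0$ be the $m$-dimensional subspace of those that
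also vanish on $F$. Fix $s\geq1$. Choose points $c_j$ for $j\in\Z/s\Z$,
and functionals
$$
\varphi_r\in V_{c_r}^0\quad(0\leq r<ms),\qquad
\varphi_r\in V_{c_r}\quad(-ms\leq r<0).
$$
These data form an affine space, whose coordinates are the $c_j$ and the
free values of the $\varphi_r$ on $e_{-m},\ldots,e_{m-1}$. Put
$$
g=\prod_j(x-c_j),\qquad
Z(v_1,v_2)=\bigcap_{-v_2\leq r<v_1}\ker\varphi_r
\qquad(0\leq v_1,v_2\leq ms).
$$
Each point carries $m$ functionals of each kind. So for general data
$Z(v_1,v_2)$ is a lattice of type $(v_1,v_2)$, and $Z(ms,ms)=gM$.

Let $Y$ be any lattice, of type $(k_1,k_2)$. For general data $g$ is
invertible on $M/Y$. Hence $Y\cap gM=gY$, and by the Chinese remainder
theorem $Y\cap Z(v_1,v_2)$ has type $(k_1+v_1,k_2+v_2)$. Set
$$h(i,j):=\dim\bigl(Y\cap M[i,j)\bigr).$$

\begin{proposition}\label{crit}
Suppose that for every $n\geq0$, with $i=n-k_2-v_2$ and $j=n+k_1+v_1$,
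$$
\begin{array}{ll}
{\rm(A)}&h(i,j)=v_1+v_2,\\
{\rm(B)}&h(i+ms,j-ms)=0,\\
{\rm(C)}&h(i,j-ms)\leq v_2.
\end{array}
$$
Then $Y\cap Z(v_1,v_2)$ is regular for very general data.
\end{proposition}

We use Rado's theorem \cite{R}: from finitely many subspaces one can
select linearly independent vectors, one from each, if and only if any
$t$ of the subspaces span a space of dimension at least $t$. We also need
the following remark.

\begin{lemma}\label{conc}
Let $f:\{0,\ldots,n\}\to\Z$ be concave, and let $w_1,\ldots,w_n$ be
integers differing by at most $1$. If $f(0)\geq C$ and
$f(n)\geq C+\sum_jw_j$, then $f(|J|)\geq C+\sum_{j\in J}w_j$ for every
subset $J$.
\end{lemma}

\proof If this fails for $J$, one of the first $|J|$ increments of $f$ is
less than $\max w_j$, hence at most $\min w_j$. So are all later
increments. This contradicts the bound on $f(n)$.\qed

\noindent\underline{\sl Proof of Proposition \ref{crit}}: Fix $n$ and put
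$R=Y\cap M[i,j)$. By (A), the required equality $R\cap Z(v_1,v_2)=0$ says
that a certain determinant is non-zero. This determinant is a polynomial
in the data, so it suffices to find one choice for which the $\varphi_r$,
$-v_2\leq r<v_1$, are independent on $R$.

For general $c_j$ we have
\begin{equation}\label{corners}
R\cap gM=0,\qquad \dim R\cap(gM+F)\leq v_2.
\end{equation}
The first relation follows from $Y\cap gM=gY$, (\ref{deg}) and (B). For
the second, (\ref{deg}) gives
$$R\cap(gM+F)=R\cap\bigl(F+gE[0,j-ms)\bigr).$$
Let $g$ range over all non-zero polynomials of degree at most $s$. Modulo
$F$, the spaces $gE[0,j-ms)$ have constant dimension. So the dimension of
the right side is upper semicontinuous in $g$. At $g=1$ it equals
$h(i,j-ms)$, and (C) applies.

Now let $j$ index the points $c_j$, and let $U_j^0\subset U_j\subset R^*$
be the restrictions of $V_{c_j}^0\subset V_{c_j}$. For
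$J\subset J'\subset\Z/s\Z$, consider the dimension of
$$\sum_{j\in J}U_j+\sum_{j\in J'}U_j^0.$$
For general points it takes its maximal value. By symmetry this value is a
function $f(|J|,|J'|)$ of the two cardinalities. By submodularity of
dimension, $f(t,t)$, $f(t,s)$ and $f(t_0,t)$ are concave in $t$. By
(\ref{corners}),
$$f(0,0)=0,\qquad f(0,s)\geq v_1,\qquad f(s,s)=v_1+v_2.$$

Let $\mu_j$ and $\nu_j$ count the integers congruent to $j$ modulo $s$ in
$[0,v_1)$ and in $[-v_2,0)$. In each of the families $(\mu_j)$, $(\nu_j)$
and $(\mu_j+\nu_j)$, the members differ by at most $1$. Lemma \ref{conc}
gives
$$
f(|J|,|J|)\geq\sum_J(\mu_j+\nu_j),\qquad f(|J|,s)\geq v_1+\sum_J\nu_j.
$$
Apply it once more, to $t\mapsto f(|J|,|J|+t)$ and the $\mu_j$ with
$j\notin J$. We obtain
$$f(|J|,|J'|)\geq\sum_J\nu_j+\sum_{J'}\mu_j.$$
This is Rado's condition for the family consisting of $\mu_j$ copies of
$U^0_j$ and $\nu_j$ copies of $U_j$, for each $j$.\qed

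\begin{corollary}\label{easy}
If $Y$ is regular, then for very general data all the lattices
$Y\cap Z(v_1,v_2)$ are regular.
\end{corollary}

\proof By (\ref{theta}), $h(i,j)=\dim M[i+k_2,j-k_1)$. The numbers in
(A), (B), (C) are therefore the dimensions of
$$M[n-v_2,n+v_1),\quad M[n-v_2+ms,\,n+v_1-ms),\quad M[n-v_2,\,n+v_1-ms).$$
The first is $v_1+v_2$. The second space lies in $E[n,n)=0$, and the
third lies in $E[n-v_2,n)$.\qed

\section{Proof of Theorem \ref{T1}: factorization of intertwiners}

In this section $N$ is a regular lattice of type $(a,b)$, and
$$d=a+b,\qquad\alpha=[a]_m,\qquad\alpha'=[b]_m,\qquad\gamma=[d]_{2m},
\qquad s=s(a,b).$$
Further, $Y$ is any lattice containing $N$. It has type $(k_1,k_2)$ and
codimension $k=k_1+k_2$. We shall use the inequality
\begin{equation}\label{min}
\min(n,wt)\leq t+[n]_w\qquad(n,t\geq0).
\end{equation}
If $t\geq\lceil n/w\rceil$, the right side is at least $n$. Otherwise
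$(w-1)t\leq(w-1)(\lceil n/w\rceil-1)\leq[n]_w$.

\begin{lemma}\label{est}
{\rm(i)} $M=Y+F+E[0,k_1+\alpha)$ and $F=(Y\cap F)+E[-k_2-\alpha',0)$.

{\rm(ii)} If $u\in Y\setminus F$, then $\tp u\geq k_1-\alpha$ and
$\tp u-\bt u\geq k-\gamma$.

{\rm(iii)} If $0\neq u\in Y\cap F$, then $\bt u<-k_2+\alpha'$.
\end{lemma}

\proof (i) By the Cayley--Hamilton theorem, $Y+F$ contains $fM$ for some
$f$ of degree $k_1$. It also contains $N$, and both lattices are regular.
By (\ref{compl}), $E[0,\min(a,mk_1))$ spans $M/(Y+F)$. In the same way
$E[-\min(b,mk_2),0)$ spans $F/(Y\cap F)$. Now use (\ref{min}).

(ii), (iii) Let $\tau\geq0$ be one of $\tp u$, $\tp u-\bt u$ and
$-1-\bt u$. Correspondingly, let $(w,n,t)$ be $(m,a,k_1)$, $(2m,d,k)$ or
$(m,b,k_2)$. Multiply $u$ by the characteristic polynomial of $x$ on
$(Y+F)/(N+F)$, on $Y/N$, or on $(Y\cap F)/(N\cap F)$. It has degree
$n-t$, so (\ref{deg}) and (\ref{long}) give $\tau+w(n-t)\geq n$. By
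(\ref{min}),
$$\tau\geq n-\min(n,w(n-t))\geq t-[n]_w.$$
\qed

The next lemma is the main step. Put
$$v_1=\max(\alpha,\alpha'),\qquad v_2=ms-v_1.$$
By (\ref{s}) we have $v_2\geq ms/2\geq v_1$ and $ms\geq\gamma$.

\begin{lemma}\label{main}
For these $v_1,v_2$, every lattice $Y\supset N$ satisfies {\rm(A)},
{\rm(B)} and {\rm(C)}.
\end{lemma}

\proof Let $n\geq0$, $i=n-k_2-v_2$ and $j=n+k_1+v_1$, so that
$j-i=k+ms$.

\smallskip
{\em Condition} (A). We must show that $M=Y+E[i,j)$. The lattice $Y$
contains $N$, and also $fM$ for some $f$ of degree $k$. By (\ref{min}),
$\min(d,2mk)\leq j-i$. So $Y$ contains a regular lattice of some type
$(a',b')$ with $a'+b'\leq j-i$. If $j\geq a'$, then $E[i,j)$ contains the
complement $E[j-a'-b',j)$ of that lattice. If $j<a'$, then $i<-b'$, and
$F\subset Y+E[i,0)$ by (\ref{compl}). Lemma \ref{est}(i) then finishes
the proof, since $j\geq k_1+\alpha$.

\smallskip
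{\em Condition} (B). Let $0\neq u\in Y\cap M[n-k_2+v_1,\,n+k_1-v_2)$. If
$u\in F$, then $\bt u\geq-k_2+\alpha'$. If $u\notin F$, then
$\tp u-\bt u<k-ms\leq k-\gamma$. Both cases contradict Lemma \ref{est}.

\smallskip
{\em Condition} (C). Put $j'=j-ms=i+k$, $H=Y\cap M[i,j')$ and $h=\dim H$.
If $H\subset F$, then $H$ lies in $Y\cap E[-k_2-v_2,0)$, which has
dimension $v_2$ by Lemma \ref{est}(i).

So assume $H\not\subset F$. Then $j'>0$, and the space $W=E[i,j')$ has
dimension $k$. Its image in $M/Y$ has dimension $\sigma:=k-h$.

Suppose $i\leq-b$. By (\ref{compl}), the image of $W$ contains the image
of $F$, which has dimension $k_2$. Also $W$ contains $E[0,k_1-v_2)$,
which injects into $M/(Y+F)$ by Lemma \ref{est}(ii). Hence
$\sigma\geq k-v_2$, as required.

Suppose now $i>-b$. Then $H\cap N=0$ by (\ref{long}), because $k\leq d$.
So
$$\sigma':=\dim Y/(H+N)=d-k-h,\qquad 2h=d-\sigma-\sigma'.$$
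For $m=1$ this gives $h\leq\lfloor d/2\rfloor=v_2$. For $m\geq2$ we claim
that
\begin{equation}\label{claim}
d\leq2m(\sigma+\sigma'+1).
\end{equation}
The claim gives $\sigma+\sigma'\geq\lceil d/2m\rceil-1$. Hence
$2h\leq\gamma+1\leq2v_2+1$, which is (C).

To prove the claim, we first find $u\in Y\setminus F$ with
\begin{equation}\label{short}
j'-m\leq\tp u<j',\qquad\bt u\geq j'-1-2m\sigma.
\end{equation}
We take $u=x^eu_0$ for a suitable $u_0\in H\setminus F$, with $e$ maximal
such that $\tp u<j'$.

If $j'>\sigma$, the subspace $E[j'-1-\sigma,j')$ of $W$ has dimension
$\sigma+1$ and meets $F$ trivially. So it contains some
$u_0\in H\setminus F$. Then $me\leq\sigma$, and $\bt u\geq j'-1-2\sigma$.

If $j'\leq\sigma$, we can choose $u_0$ with $\bt u_0\geq-m\sigma$. This
is automatic if $i\geq-m\sigma$. Otherwise, let $K_t$ be the image of
$E[-mt,0)$ in $M/Y$. Since $K_{t+1}=K_1+xK_t$, these spaces grow strictly
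until they fill the image of $F$. So $K_\sigma$ is either the image of
$F$ or the whole $\sigma$-dimensional image of $W$. In both cases the
part of $u_0$ with negative indices can be replaced, modulo $Y$, by an
element of $E[-m\sigma,0)$. Now $me\leq j'-1$, and
$$\bt u\geq-m\sigma-(j'-1)\geq j'-1-(m+2)\sigma.$$
As $m\geq2$, this proves (\ref{short}).

Put $t=\sigma'+1$. The vectors $xu,\ldots,x^tu$ of $Y$ are dependent
modulo $H+N$. So $N$ contains a vector $u'\in fu+H$ with
$1\leq\deg f\leq t$. By (\ref{short}),
$$j'\leq\tp u'\leq j'-1+mt,\qquad
\bt u'\geq\min(i,\ j'-1-2m\sigma-mt).$$
In particular $u'\notin F$, and (\ref{long}) gives
$$d\leq\max\bigl(k-1+mt,\ 2m(\sigma+t)\bigr).$$
If $d\leq2m(\sigma+t)$, we have (\ref{claim}). If $d\leq k-1+mt$, then
$d=2(d-k)+\sigma-\sigma'\leq2mt+\sigma$, which also gives
(\ref{claim}).\qed

\begin{theorem}\label{fact}
Let $P$ be an intertwiner of type $(a,b)$ from $L$ to $\tilde L$. There
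is a monic polynomial $g$ of degree $s(a,b)$ such that $P\,g(L)$ is the
product of the steps of a Darboux chain from $L$ to $\tilde L$.
\end{theorem}

\proof If $d\leq1$, then $s=0$ and there is nothing to prove. Otherwise
$s\geq1$. Let $N=N(P)$. Triangularizing $x$ on $M/N$ gives lattices
$M=Y_0\supset\cdots\supset Y_d=N$ with $\dim M/Y_k=k$. Take very general
data, and pass from $M$ to $gN$ in three stages:
$$
M=Z(0,0)\ \supset\cdots\supset\ Z(v_1,v_2)\ \supset\cdots\supset\
N\cap Z(v_1,v_2)\ \supset\cdots\supset\ N\cap Z(ms,ms)=gN.
$$
In the first and third stages, raise the arguments of $Z$ one unit at a
time. These lattices are regular by Corollary \ref{easy}. In the second
stage use the lattices $Y_k\cap Z(v_1,v_2)$. They are regular by Lemma
\ref{main} and Proposition \ref{crit}. Each inclusion has codimension
one, and $gN=N(P\,g(L))$.\qed

\noindent\underline{\sl Proof of Theorem \ref{T1}}: The product of the
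steps of a chain is an intertwiner, so Proposition \ref{dict} gives
(\ref{weights}). Conversely, (\ref{weights}) gives an intertwiner $P$, to
which Theorem \ref{fact} applies. The numbers of steps are read off from
the type $(a+ms,b+ms)$ of $P\,g(L)$. The last assertion is Lemma
\ref{favard}.\qed

\noindent\underline{\sl Proof of Corollary \ref{C3}}: Let $P$ be the
product of the steps, and $f$ the characteristic polynomial of $x$ on
$M/N(P)$. Then $fM\subset N(P)$. By Proposition \ref{latt}, $f(L)=QP$ for
an intertwiner $Q$ from $\tilde L$ to $L$. Apply Theorem \ref{fact} to
$Q$. For a single step, $Q$ has type $(m-1,m)$ or $(m,m-1)$. Then
$s\leq2$, and the chain has at most $(2m-1)+4m$ steps.\qed

\section{Proof of Theorem \ref{T2}: matrices that force long chains}

Let $X_n=\C[x]/(x^n)$. To a pair of integers $w,n\geq2$ attach
$$D=\lceil n/w\rceil,\qquad\kappa=\lceil(n-1)/w\rceil,\qquad
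\ell=\min(n,w\kappa).$$
If $n\equiv1$ modulo $w$, then $(\kappa,\ell)=(D-1,n-1)$. Otherwise
$(\kappa,\ell)=(D,n)$. In both cases
\begin{equation}\label{num}
\ell-\kappa=n-D=[n]_w\geq\kappa,\qquad
\ell=w(\kappa-1)+r_0\ \mbox{ with }\ 2\leq r_0\leq w.
\end{equation}
There are two obstructions to short chains. One can sit anywhere in the
matrix, and the other sits at its corner.

\begin{lemma}\label{obst}
Let $N$ be regular of type $(a,b)$, and $d=a+b$. Suppose that $gN$, with
$\deg g=s$, is the last lattice of a Darboux chain.

{\rm(i)} Take $(w,n)=(2m,d)$, and let $\pi:M\to X_n$ be a surjective
module map with kernel $N$. Suppose that for some $i_0,i_1\geq0$
\begin{equation}\label{bad}
x^\kappa X_n+\pi E[i_0,i_0+\ell-1)\neq X_n,\qquad
\pi e_{i_1}\in x^{n-D}X_n.
\end{equation}
Then $ms\geq[d]_{2m}$.

{\rm(ii)} Take $(w,n)=(m,a)$, and let $\pi:M\to X_n$ be a surjective
module map with kernel $N+F$. If {\rm(\ref{bad})} holds with
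$i_0=i_1=0$, then $ms\geq2[a]_m$.
\end{lemma}

\proof Let $N_r$ be the lattices of the chain. Let $\chi_r$ be the
codimension of $N_r$ in case (i), and of $N_r+F$ in case (ii). Write
$\pi N_r=x^{t_r}X_n$. Then $t_r$ increases from $0$ to $n$, with
$t_{r+1}-t_r\leq\chi_{r+1}-\chi_r\leq1$. Choose $r\leq r'$ with
$t_r=\kappa$ and $t_{r'}=n-D$.

Regularity of $N_r$ gives $\pi N_r+\pi E[i_0,i_0+\chi_r)=X_n$. So
$\chi_r\geq\ell$ by (\ref{bad}), and
$$\chi_{r'}\geq\ell+(n-D-\kappa)=2[n]_w.$$
On the other hand, $e_{i_1}\in N_{r'}+\ker\pi$ and $gN\subset N_{r'}$. In
case (i) this gives $ge_{i_1}\in N_{r'}$, so $2ms\geq\chi_{r'}$ by
(\ref{deg}) and (\ref{long}). In case (ii) it gives $ge_0\in N_{r'}+F$,
so $ms\geq\chi_{r'}$.\qed

The next lemma supplies local data with these obstructions.

\begin{lemma}\label{eta}
For $w,n\geq2$ there are $\eta_0,\ldots,\eta_{w-1}\in X_n$ with the
following properties.

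{\rm(i)} Whenever the integers $D_i\in\{D-1,D\}$ have sum $n$, and
$t_i\geq0$, the vectors $(x+1)^{t_i}x^t\eta_i$ with $0\leq t<D_i$ form a
basis of $X_n$.

{\rm(ii)} $\eta_0\in x^{n-D}X_n$.

{\rm(iii)} The space $x^\kappa X_n$ and the vectors $x^t\eta_i$ with
$wt+i<\ell-1$ do not span $X_n$.
\end{lemma}

\proof Consider the linear space of tuples satisfying (ii) and
$$\eta_i\in x^\kappa X_n\quad(i<r_0-1),\qquad
\eta_i\in\C+x^\kappa X_n\quad(i\geq r_0-1).$$
All of them satisfy (iii), since the coefficient of $x^{\kappa-1}$
vanishes on the vectors in question.

Fix the $D_i$ and $t_i$. There is an index $i^*\geq r_0-1\geq1$ with
$D_{i^*}\geq\kappa$. This is clear if $\kappa=D-1$. If $\kappa=D$, it
holds because exactly $r_0$ of the $D_i$ equal $D$. Order the indices
with $i^*$ first and $0$ last. Let $\eta_i$ be the power of $x$ whose
exponent is the sum of the $D_j$ over the indices preceding $i$. This
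tuple lies in our linear space. The vectors in (i) then vanish at $x=0$
to the distinct orders $0,\ldots,n-1$, so they form a basis. Hence a very
general tuple of the space satisfies (i) for all choices.\qed

To control all chains between two matrices, we make the commutant of $L$
as small as possible.

\begin{lemma}\label{comm}
Fix finitely many initial rows of a matrix $L\in\LL$, and choose the
other rows very generally. Then every matrix with finitely many non-zero
diagonals that commutes with $L$ is a polynomial in $L$.
\end{lemma}

\proof Let $p_n$ be as in Lemma \ref{favard}, and $x=z^m$. Fix $\delta$.
A commuting matrix supported in $|i-j|\leq\delta$ represents a
$\C[x]$-linear map $K$ of $\C[z]$ that raises degrees by at most
$\delta$. Such maps form a finite-dimensional space, independent of $L$.
The remaining conditions say that $Kp_n$ involves no $p_j$ with
$j<n-\delta$. They are linear in $K$ and polynomial in the entries of
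$L$, and the polynomials in $x$ in this space satisfy them.

We show that, for any initial rows and any $K\notin\C[x]$, some
continuation of $L$ violates one of the conditions. Zeros on the lowest
diagonal are allowed here. Repeating this finitely often reduces the
solution space to polynomials. So a suitable minor of the linear system
is a non-zero polynomial in the free entries of $L$, for each $\delta$,
and the lemma follows.

Take any continuation, and $n_0$ far beyond the fixed rows. The
polynomials $p_{n_0+i}$, $0\leq i<m$, form a basis of $\C(z)$ over
$\C(x)$. The matrix $(K_{ij})$ of $K$ in this basis is not scalar. By
changing free rows we may add $p_{n_0}$ to any other member of the basis.
So we may assume $K_{ij}\neq0$ for some $i\neq j$. Continue with
$$p_{n_0+i'+mt}=(x-i')^t\,p_{n_0+i'}\qquad(0\leq i'<m,\ t\geq1).$$
The conditions would give $(x-i)^tK_{ij}\in(x-j)^{t-\delta-1}\C[x]$ for
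all large $t$. This is impossible.\qed

\noindent\underline{\sl Proof of Theorem \ref{T2}}: The case $d=a+b=0$ is
trivial. We first assume $a\geq b$ and $a\geq1$, so that
$[a]_m\geq[b]_m$.

\medskip
\noindent{\bf Step 1: a lattice of type $(a,0)$.} If $m,a\geq2$, take
$\eta_i\in X_a$ from Lemma \ref{eta} with $w=m$. Otherwise $[a]_m=0$, and
we take all $\eta_i=1$. For any $L$, define $\pi:M\to X_a$ by $\pi F=0$
and $\pi e_i=\eta_i$ for $0\leq i<m$.

The determinant of $\pi e_n,\ldots,\pi e_{n+a-1}$ is a polynomial in the
entries of $L$. It does not vanish at $L=\Lambda^m-I$. Indeed, there
$\pi e_{i+mt}=(x+1)^t\eta_i$, and Lemma \ref{eta}(i) applies; the cases
$m=1$ and $a=1$ are immediate. So for very general $L\in\LL$, the lattice
$\ker\pi$ is regular of type $(a,0)$.

If $m,a\geq2$, then (\ref{bad}) holds with $i_0=i_1=0$. This is because
$E[0,\ell-1)$ is spanned modulo $F$ by the $x^te_i$ with $0\leq i<m$ and
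$mt+i<\ell-1$.

\medskip
\noindent{\bf Step 2: a lattice of type $(a,b)$.} Let $N'$ be regular,
with $M/N'\cong X_k$ and $k\geq1$. Identify $N'$, through $\theta$, with
the module of its band matrix. Let $\varphi$ be a very general functional
on $N'/xN'$, and $N''\subset N'$ its kernel. By Lemma \ref{basis},
$\varphi(\theta e_n)\neq0$ for all $n\geq-1$. So $N''$ is regular, and
its type exceeds that of $N'$ by $(0,1)$.

We have $\dim N'/(N'\cap xM)=2m-1$, whereas $\dim N'/xN'=2m$. So
$\varphi$ does not vanish on $N'\cap xM$, and $N''+xM=N'+xM$. Thus
$M/N''$ is cyclic, and $M/N''\cong X_{k+1}$.

Starting from $\ker\pi$, we obtain after $b$ such steps a regular lattice
$N$ of type $(a,b)$ with $M/N\cong X:=X_d$ and $N+F=\ker\pi$.

\medskip
\noindent{\bf Step 3: inserting the other obstruction.} Let $\xi_i\in X$
be the image of $e_i$, and put
$$\Xi_n=(\xi_{n-m},\ldots,\xi_{n+m-1})\in X^{2m}.$$
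From now on we keep $\Xi_0$ and the first $n_1=d+m$ rows of $L$, and vary
the other rows. The lattice $N$ is always the kernel of the map $M\to X$
defined by $\Xi_0$. Its type and the obstruction of Step 1 depend only on
$\Xi_0$.

Regularity of $N$ means that $(\xi_i)_{i\in I(n,d)}$ is a basis of $X$
for every $n\geq\lfloor d/2\rfloor-b$. These $n$ are non-negative because
$a\geq b$. By Lemma \ref{basis}, the condition at $n$ reads
$\Xi_n\in\Omega$, for an open set $\Omega\subset X^{2m}$ independent of
$n$ and $L$. Explicitly, write $d=2m(D-1)+r$ with $1\leq r\leq2m$. Then
$(\zeta_{-m},\ldots,\zeta_{m-1})\in\Omega$ if the vectors $x^t\zeta_i$,
with $t<D$ for $i\in I(0,r)$ and $t<D-1$ for the other $i$, form a basis.
If $d=1$, we go directly to Step 4.

Let $d\geq2$, and take a new tuple $\eta$ from Lemma \ref{eta} with
$(w,n)=(2m,d)$. Every permutation of it lies in $\Omega$. Let $\Xi^*$ be
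a permutation that puts $\eta_0,\ldots,\eta_{r_0-2}$ in the positions
$I(0,r_0-1)$. Suppose that for some $n_2\geq n_1$ the tuple $\Xi_{n_2}$
equals $\Xi^*$, up to non-zero scalar factors in the components. Then
Lemma \ref{basis}, applied to $I(n_2,\ell-1)$, shows that the hypothesis
of Lemma \ref{obst}(i) holds. So we must steer $\Xi_{n_1}$ to $\Xi^*$
inside $\Omega$.

Let $\TT\subset GL_{2m}(X)$ be the irreducible variety of maps
$$
T\zeta=\Bigl(\zeta_{-m+1},\ldots,\zeta_{m-1},\
\varepsilon x\zeta_0+\sum_iy_i\zeta_i\Bigr),\qquad
\varepsilon,y_i\in\C,\quad y_{-m}\neq0.
$$
For $n\geq n_1$, choosing the $n$th row of $L$ amounts to choosing
$T\in\TT$ with $\varepsilon=1$, and then $\Xi_{n+1}=T\Xi_n$. Any sequence
of maps with $\varepsilon\neq0$ is reduced to this case by rescaling the
new $\xi_i$. Rescaling does not affect membership in $\Omega$. The
variety $\TT$ also contains the cyclic shift $S$, for which
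$\varepsilon=0$.

Let $G_t$ be the Zariski closure in $GL_{2m}(X)$ of the set of products
of $2mt$ elements of $\TT$. These sets are irreducible, and they increase
because $S^{2m}=I$. So $G_t=G$ is constant for large $t$; fix such a $t$.
Being a closed submonoid of an algebraic group, $G$ is a group.

It contains the maps $S^{-i}(S^{-1}T)S^i$. Hence it contains
$GL_{2m}(\C)$ and the maps that add $\varepsilon x\zeta_0$ to
$\zeta_{-m}$. Its Lie algebra therefore contains $\mathfrak{sl}_{2m}$ and
$x\,\mathfrak{sl}_{2m}$, which generate $\mathfrak{sl}_{2m}\otimes X$. So
$G\supset SL_{2m}(X)$. In particular $G$ is transitive on the tuples that
generate $X$, and these form a dense open set containing $\Omega$.

It follows that the two maps $\TT^{2mt}\to X^{2m}$ given by
$$T_{2mt}\cdots T_1\,\Xi_{n_1}\qquad\mbox{and}\qquad
T_1^{-1}\cdots T_{2mt}^{-1}\,\Xi^*$$
are dominant. Restrict each to the open set where all $\varepsilon\neq0$
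and all tuples along the path lie in $\Omega$. For the first map this set
is non-empty, by the matrix of Step 2. For the second, the path with all
$T_i=S$ stays in $\Omega$, and so does a small perturbation of it. Both
images contain dense open sets, so they meet. This gives the required
path, with $n_2=n_1+4mt$.

\medskip
\noindent{\bf Step 4: all chains are long.} Keep the rows chosen so far.
For each later $n$, some continuation of $L$ has $\Xi_n\in\Omega$: we
perturb the path with all $T=S$, or use the matrix of Step 2 if $d=1$. So
for a very general continuation, $N$ is regular and Lemma \ref{comm}
applies. Let $P$ be the intertwiner with $N(P)=N$, leading to $\tilde L$.

Consider any Darboux chain from $L$ to $\Delta\tilde L\Delta^{-1}$, where
$\Delta$ is an invertible diagonal matrix. Let $P'$ be the product of its
steps. Since $x^dM\subset N$, there is an intertwiner $Q$ from $\tilde L$
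to $L$ with $QP=L^d$. The matrix $Q\Delta^{-1}P'$ commutes with $L$, so
it equals $f(L)$ for a polynomial $f$. Thus
$$Q\bigl(\Delta^{-1}P'L^d-Pf(L)\bigr)=0.$$
The lowest diagonal of $Q$ has no zeros, so $Q$ is injective on finitely
supported columns. Hence $P'L^d=\Delta Pf(L)$, and $x^dN(P')=fN$.

As $M/N$ is cyclic and $M$ has rank $2m\geq2$, we have $N\not\subset xM$.
Therefore $x^d$ divides $f$, and $N(P')=gN$ for a polynomial $g$. The
chain has $d+2m\deg g$ steps. Lemma \ref{obst} gives
$\deg g\geq s(a,b)$.

\medskip
\noindent{\bf Step 5: type $(b,a)$.} Transposing $PL=\tilde LP$ gives
$P^\top\tilde L^\top=L^\top P^\top$. Choose a diagonal $\tilde\Delta$
with $\tilde\Delta\tilde L^\top\tilde\Delta^{-1}\in\LL$. Then choose a
diagonal $\Delta$ such that the highest diagonal of
$\Delta P^\top\tilde\Delta^{-1}$ consists of ones. This matrix is an
intertwiner of type $(b,a)$ from
$\tilde\Delta\tilde L^\top\tilde\Delta^{-1}$ to
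$\Delta L^\top\Delta^{-1}\in\LL$.

Apply the same operation, step by step, to a Darboux chain between these
two matrices. It yields a chain of equal length from $L$ to a diagonal
conjugate of $\tilde L$, to which Step 4 applies. Since $s(a,b)=s(b,a)$,
all types are covered. Lemma \ref{favard} and Proposition \ref{dict}
supply the weights.\qed

\section{Example 1: chains of tridiagonal matrices}

For $m=1$ there is a single weight, and (\ref{weights}) reads
$A(z)\rho=B(z)\tilde\rho$. The LU- and UL-steps are the Christoffel and
Geronimus transformations. Theorems \ref{T1} and \ref{T2} take the
following form.

\begin{corollary}
Let $\rho$ and $\tilde\rho$ have non-zero Hankel determinants, and
$A\rho=B\tilde\rho$ with non-zero polynomials $A,B$. Put
$d=\deg A+\deg B$. Then $\tilde\rho$ is obtained from $\rho$, up to a
constant factor, by $d+2\lfloor d/2\rfloor$ Christoffel and Geronimus
transformations, with all intermediate Hankel determinants non-zero. For
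no pair of degrees can this number be lowered.
\end{corollary}

Here $v_1=0$ and $v_2=\lfloor d/2\rfloor$. One first inserts
$\lfloor d/2\rfloor$ very general poles with very general masses, then
performs the $d$ steps, and finally removes the poles.

For instance, take $\rho=e^{-z^2}$ and $\tilde\rho=z^2e^{-z^2}$. Any
relation $A\rho=B\tilde\rho$ forces $A=z^2B$, so every chain has
$2+2\deg B$ steps. A chain of two steps would pass through $ze^{-z^2}$,
for which $D_1=0$. So the shortest chain has four steps. For very general
$c$ and $t$, one such chain is
$$
\rho\longmapsto\rho'=\frac{\rho}{z-c}+t\,\delta(z-c)\longmapsto z\rho'
\longmapsto z^2\rho'\longmapsto(z-c)z^2\rho'=\tilde\rho.
$$

\section{Example 2: LU-transforms for $m\geq2$}

\noindent{\bf An arbitrary combination of null vectors.} Let $\omega$ be
a primitive $m$th root of unity, and put
$$\psi=\sum_{k=0}^{m-1}a_k\,\delta(z-\omega^k\lambda),\qquad
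\psi_i=\la z^i,\psi\ra,\qquad\Phi_n=\la p_n,\psi\ra.$$
Assume that all $\Phi_n\neq0$. In \cite[Theorem 5.1]{AvM} the new
$\tau$-function $D_n(\rho)\Phi_n$ is written as a determinant of size
$n+1$. It is also a moment determinant of size $n$, up to normalization,
for the following matrix Christoffel transform in the sense of
\cite{AAGMM}.

Let $A$ be the monic operator of degree $1$ with
$$Az^i=z^{i+1}-\psi_{i+1}/\psi_0\qquad(0\leq i<m),$$
and put $\tilde\rho_j=A^*\rho_j$. Since $z^m\psi=\lambda^m\psi$, we have
$A^*\psi=0$. Pair the functionals $\rho_0,\ldots,\rho_{n-1},\psi$ first
with $p_0,\ldots,p_n$ and then with $1,A1,\ldots,Az^{n-1}$. Both families
are monic of degrees $0,\ldots,n$, so the two determinants agree:
$$D_n(\rho)\,\Phi_n=(-1)^n\,\psi_0\,D_n(\tilde\rho).$$
The intertwiner defined by $A\tilde p=Pp$ has type $(1,0)$ and
annihilates $\Phi$. So $\tilde\rho$ is an $m$-periodic sequence of
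weights for this LU-transform.

\bigskip
\noindent{\bf A pentadiagonal intertwiner that does not factor.} Let
$m=2$, and define $A$ by $A1=z^2$ and $Az=z^3-1$. Let $\rho$ be any
sequence for which $\tilde\rho=A^*\rho$ also has non-zero determinants.
The intertwiner $P$ has type $(2,0)$, and
$$M/(N(P)+F)=\C[z]/A\,\C[z]\cong X_2,\qquad 1\mapsto x,\quad z\mapsto1.$$
This is the situation of Lemma \ref{obst}(ii), with $D=\kappa=1$ and
$\ell=2$. Hence $P$ is never a product of two Darboux steps, whatever the
weights. By Theorem \ref{fact}, $P(L-c)$ is a product of six for a
suitable $c$.

\end{document}
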